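\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[centering]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\rc}{\mathcal R}
\newcommand{\pc}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Quantitative recurrence and positive entropy]{Quantitative recurrence and divergence Borel--Cantelli lemmas for dynamical systems with positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B20, 37A35, 37D25}
\keywords{recurrence, dynamical Borel--Cantelli lemma, entropy.}

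\begin{abstract}
Let $(X,d,T,\mu)$ be an ergodic system of positive entropy on a doubling metric space, and suppose that the local bi-Lipschitz constant of $T$ has an integrable logarithm. Without assuming mixing, hyperbolicity or any regularity of $\mu$, we prove that
\[\liminf_{n\to\infty}\,n\log n\cdot\mu\big(\overline B(x,d(T^nx,x))\big)=0\quad\text{for $\mu$-a.e.\,$x$}.\]
Thus positive entropy improves Boshernitzan's recurrence rate by a full logarithm. The power of the logarithm is optimal. The result covers every ergodic measure of positive entropy for a $C^1$ diffeomorphism or a shift on finitely many symbols. For absolutely continuous and SRB measures of positive entropy of $C^2$ diffeomorphisms in dimension $D$, with zero Lyapunov exponents allowed, we obtain the exact divergence statement: if $\{r_n\}$ is non-increasing and $\sum r_n^D=\infty$, then almost surely $d(T^nx,x)<r_n$ for infinitely many $n$.
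\end{abstract}
\maketitle

\section{Introduction}
Let $(X,d)$ be a compact metric space and let $T\colon X\to X$ be a Borel map preserving a Borel probability measure $\mu$. By Poincar\'e's theorem, almost every orbit comes back arbitrarily close to its starting point. Boshernitzan showed that the size of $X$ alone forces a rate.
\begin{thm}[{\cite[Theorem 1.2]{Bos93}}]\label{t:bos}
If the $\alpha$-dimensional Hausdorff measure is $\sigma$-finite on $X$, then
\[\liminf_{n\to\infty}n^{1/\alpha}d(T^nx,x)<\infty\quad\text{for $\mu$-a.e.\,$x$}.\]
\end{thm}
This is the dynamical form of Dirichlet's theorem. Badly approximable rotations show that the rate cannot be improved in general. Boshernitzan and Delecroix \cite{BD17} found the best constant on the interval, and Barreira and Saussol \cite{BS01} bounded recurrence rates by pointwise dimensions.

The dynamical form of Khintchine's theorem concerns the set
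\[\rc(\{r_n\}):=\{x\in X:d(T^nx,x)<r_n\text{ for infinitely many }n\in\N\}.\]
For a chaotic system one expects this set to have full measure when the masses of the balls $B(x,r_n)$ have a divergent sum, which gains a logarithm over Theorem \ref{t:bos}. Pawelec \cite{Paw17} gained a factor $\log\log n$ under exponential mixing. Kirsebom, Kunde and Persson \cite{KKP23} treated exponentially mixing interval maps and balls whose masses $M_n$ satisfy $\limsup_N\sum_{c\log N\le n\le N}M_n=\infty$ for all $c>0$. Zero-one laws for expanding systems were proved in \cite{HeLi24,HLSW22}, and logarithm laws under exponential mixing of higher orders in \cite{DFL22}. He \cite{He24} and Persson and Rodriguez Sponheimer \cite{PS25} obtained asymptotic formulae for the number of returns. As the survey \cite{HLV25} stresses, exponential mixing is the basic assumption throughout this theory.

We show that the gain of a logarithm does not depend on mixing at all. Positive entropy is enough. When $\mu$ is not uniform, the natural way to measure a return is by mass, as in \cite{KKP23}. So we put
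\[\mu_n(x):=\mu\big(\overline B(x,d(T^nx,x))\big),\]
where $\overline B(x,r)$ is the closed ball. We work under three conditions.

\smallskip
\noindent\textit{Condition I}. The space $X$ is doubling: every ball is covered by a bounded number of balls of half its radius.

\noindent\textit{Condition II}. The measure $\mu$ is ergodic and $h_\mu(T)>0$.

\noindent\textit{Condition III}. There is a measurable function $\Lambda\colon X\to[2,\infty]$ with $\int\log\Lambda\dif\mu<\infty$ such that
\[\Lambda(x)^{-1}d(x,y)\le d(Tx,Ty)\le\Lambda(x)d(x,y)\quad\text{whenever }0<d(x,y)\le\Lambda(x)^{-1}.\]

\begin{rem}
(1) Condition I holds for compact subsets of Euclidean spaces, for compact Riemannian manifolds, and for shifts on finitely many symbols with the usual metric.

(2) Condition III holds with a constant $\Lambda$, hence for every invariant measure, if $T$ is a $C^1$ diffeomorphism, a $C^1$ local diffeomorphism or a shift. Discontinuities and critical points are also allowed, by taking for $\Lambda$ a negative power of the distance to the singular set. This covers, for instance, the Gauss map and the $\beta$-transformations with their absolutely continuous invariant measures.
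\end{rem}

\begin{thm}\label{t:main}
Suppose that $(X,d,T,\mu)$ satisfies Conditions I--III. Let $\{M_n\}$ be a positive sequence such that $nM_n$ is non-increasing and
\begin{equation}\label{eq:div}
\limsup_{N\to\infty}\sum_{\log N\le n\le N}\frac{M_n}{\log\log n}=\infty.
\end{equation}
Then $\liminf_{n\to\infty}\mu_n(x)/M_n=0$ for $\mu$-almost every $x$. In particular,
\begin{equation}\label{eq:log}
\liminf_{n\to\infty}\,n\log n\cdot\mu_n(x)=0\quad\text{for $\mu$-a.e.\,$x$}.
\end{equation}
\end{thm}

The first part of the next corollary strengthens Theorem \ref{t:bos}. The second complements the theorem of Ornstein and Weiss \cite{OW93}, which says that $k^{-1}\log R_k\to h_\mu(T)$ almost surely in the notation below.

\begin{cor}\label{c:main}
{\rm(1)} Assume Conditions I--III, and suppose that $\liminf_{r\to0}r^{-\alpha}\mu(B(x,r))>0$ almost everywhere. Then
\[\liminf_{n\to\infty}(n\log n)^{1/\alpha}d(T^nx,x)=0\quad\text{for $\mu$-a.e.\,$x$}.\]
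In $\R^D$, or on a manifold of dimension $D$, this applies with $\alpha=D$ whatever $\mu$ is.

{\rm(2)} Let $\mu$ be an ergodic measure of positive entropy for the one-sided shift on finitely many symbols. Let $[x]_k$ be the cylinder of length $k$ containing $x$, and let $R_k(x)$ be the first return time of $x$ to $[x]_k$. Then
\[\liminf_{k\to\infty}k\,R_k(x)\,\mu([x]_k)=0\quad\text{for $\mu$-a.e.\,$x$}.\]
\end{cor}

For smooth measures we can replace \eqref{eq:div} by the divergence of Khintchine's series itself.

\begin{thm}\label{t:smooth}
Let $T$ be a $C^2$ diffeomorphism of a compact Riemannian manifold of dimension $D$, and let $\mu$ be an ergodic measure of positive entropy. Suppose that $\mu$ is absolutely continuous or, more generally, that its conditional measures on unstable manifolds are absolutely continuous. Then for every non-increasing positive sequence $\{r_n\}$,
\[\sum_{n=1}^\infty r_n^D=\infty\quad\Longrightarrow\quad\mu(\rc(\{r_n\}))=1.\]
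\end{thm}
Here $\mu$ may have zero Lyapunov exponents, and $T$ need not be weakly mixing.

\begin{rem}
(1) The power of $\log n$ in \eqref{eq:log} is optimal. For the doubling map of the circle, the Lebesgue measure of $\{\mu_n\le t\}$ is at most $t$. Hence $n\log n(\log\log n)^{1+\varepsilon}\mu_n(x)\to\infty$ almost surely for every $\varepsilon>0$.

(2) Positive entropy is needed, since $\inf_nn\mu_n>0$ for a badly approximable rotation.

(3) The Lipschitz bound in Condition III cannot be relaxed to a H\"older bound. Give $\{0,1\}^\N$ the uniform measure, and put $d(x,y)=2^{-k}$ if the common prefix of $x$ and $y$ has length $k$. Let $T$ act as the shift on the coordinates $4,4^2,4^3,\dots$ and as the odometer on the remaining ones. Then $T$ is H\"older continuous and ergodic, with entropy $\log2$. If $d(T^nx,x)=2^{-k}$ with $k\ge1$, then $n\ge2^k/\sqrt k\ge2^{k/2}$. So $\mu_n(x)\ge1/(n\sqrt{2\log_2n})$ for all $n\ge2$, and \eqref{eq:log} fails.

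(4) We do not know whether the factor $\log\log n$ can be removed from \eqref{eq:div} in the generality of Theorem \ref{t:main}. Also, unlike the results cited above for mixing systems, ours contain no convergence half and no counting formula.
\end{rem}

\begin{rem}
The closest precursor is the law of series of Downarowicz and Lacroix \cite{DL11}. It says that, for a finite-state process of positive entropy, the distribution function of the normalized hitting time of most long cylinders is at most $1-e^{-t}+o(1)$. That result concerns fixed $t$ and has no rate. Corollary \ref{c:main}(2) concerns $t=o(1/k)$, where an unquantified error is of no use.
\end{rem}

\begin{rem}
The proof of Theorem \ref{t:main} uses no correlation estimates. If close returns never occur, then two consecutive pieces of an orbit visit disjoint families of small cells. We show that this forces the two pieces to share a definite amount of information. The shared information per unit time telescopes over dyadic time scales, and this bounds the sum in \eqref{eq:div}.

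The device of revealing a random set of coordinates comes from coding theory. Formula \eqref{eq:area} below is the area theorem for the erasure channel \cite{AKB04}; see also \cite{Mon08}. The use of information to quantify disjointness is familiar from communication complexity \cite{BJKS04}.
\end{rem}

\section{Entropy of partially observed random sets}
This section contains the three inequalities from information theory on which Theorem \ref{t:main} rests. We write $H$ for Shannon entropy and $I$ for mutual information, both with natural logarithms. The notation $f\ll g$ means that $f\le Cg$ for a constant $C$.

Let $V$ be a finite set and let $\xi=(\xi_v)_{v\in V}$ be random variables taking finitely many values. For $A\subset V$ put $\xi_A=(\xi_v)_{v\in A}$. Let $(\zeta_v)_{v\in V}$ be independent and uniform on $[0,1]$, and let $V(q)=\{v:\zeta_v\le q\}$. Entropies are always computed with the $\zeta_v$ frozen, and $\E$ denotes the subsequent average over the $\zeta_v$. For $0\le p\le1$ define
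\[\Theta_p(\xi):=\E H(\xi_{V(p)}).\]

\begin{lem}\label{l:area}
We have
\begin{equation}\label{eq:area}
\Theta_p(\xi)=\int_0^p\sum_{v\in V}\E H(\xi_v\mid\xi_{V(q)\setminus\{v\}})\dif q.
\end{equation}
If every $\xi_v$ is $0$ or $1$ and $\sum_v\xi_v\le n$, then $\Theta_p(\xi)\le pn\big(1+\log^+(\#V/n)\big)$.
\end{lem}
\begin{proof}
Apply the chain rule to $\xi_{V(p)}$, listing the indices in increasing order of $\zeta_v$. Given $\zeta_v=q$, the indices preceding $v$ are distributed as $V(q)\setminus\{v\}$. This gives \eqref{eq:area}.

For the second claim, let $q_v$ be the mean of $\xi_v$ and let $t=\min(1,n/\#V)$. Then $H(\xi_v)\le q_v\log(e/q_v)\le q_v\log(1/t)+t$. Sum over $v$ and use $\Theta_p(\xi)\le p\sum_vH(\xi_v)$.
\end{proof}

\begin{lem}\label{l:refine}
Let $\pi\colon V'\to V$ be a surjection of finite sets and let $a'=(a'_w)_{w\in V'}$. Put $\xi_v=a'_{\pi^{-1}(v)}$, and let $a_v$ be a function of $\xi_v$. Then
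\[\Theta_p(a')\ge\Theta_p(\xi)\ge\Theta_p(a)+p\sum_{v\in V}\E H(\xi_v\mid a_v,\xi_{V(p)}).\]
\end{lem}
\begin{proof}
Let $F$ be a fibre of $\pi$ and let $A\subset V'\setminus F$. The function $q\mapsto\E H(a'_{F(q)}\mid a'_A)$ vanishes at $0$. It is concave, because the integrand in the conditional version of \eqref{eq:area} is non-increasing. Its value at $p$ is therefore at least $pH(a'_F\mid a'_A)$. So the expected entropy does not increase if, instead of selecting the points of $F$ independently, we select all of $F$ with probability $p$ and none of it otherwise. Doing this for one fibre after another proves the first inequality.

For the second inequality, the chain rule gives
\begin{align*}
\Theta_p(\xi)-\Theta_p(a)&=\E H(\xi_{V(p)}\mid a_{V(p)})\ge\E\sum_{v\in V(p)}H(\xi_v\mid a_v,\xi_{V(p)\setminus\{v\}})\\
&=p\sum_{v\in V}\E H(\xi_v\mid a_v,\xi_{V(p)\setminus\{v\}}),
\end{align*}
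and further conditioning can only decrease each term.
\end{proof}

The next lemma says that two disjoint random sets either share much information, or are easy to tell apart inside their union.

\begin{lem}\label{l:disjoint}
Let $a$ and $b$ be random elements of $\{0,1\}^V$ with $a_vb_v=0$ for all $v$. Then
\[\Theta_p(a)+\Theta_p(b)-\Theta_p(a+b)\le I(a;b)+2\sqrt{p\,\#V\cdot I(a;b)}.\]
\end{lem}
\begin{proof}
Put $c_v=(a_v,b_v)$. Given $v$ and $q$, write $A=V(q)\setminus\{v\}$, and let $\alpha$ and $\beta$ be the conditional probabilities of $a_v=1$ and of $b_v=1$ given $c_A$. Let $g_v(q)$ be the mean of $\alpha\beta$, taken over both $c_A$ and $A$.

The conditional law of $c_v$ is carried by a set to which the product of its marginals gives mass $1-\alpha\beta$. Its relative entropy with respect to this product is thus at least $-\log(1-\alpha\beta)\ge\alpha\beta$. Hence
\[\E\big[H(a_v\mid a_A)+H(b_v\mid b_A)-H(c_v\mid c_A)\big]\ge\E I(a_v;b_v\mid c_A)\ge g_v(q).\]
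Since $I(a;b)=\Theta_1(a)+\Theta_1(b)-\Theta_1(c)$, formula \eqref{eq:area} yields
\begin{equation}\label{eq:cost}
\int_0^1\sum_{v\in V}g_v(q)\dif q\le I(a;b).
\end{equation}

Next, $H(c_v\mid a_v+b_v,c_A)$ is the mean of
\[\alpha\log(1+\beta/\alpha)+\beta\log(1+\alpha/\beta),\]
and this expression is at most $2\sqrt{\alpha\beta}$ because $\log(1+t)\le\sqrt t$. Using the chain rule in the order of the $\zeta_v$, the Cauchy--Schwarz inequality and \eqref{eq:cost}, we get
\begin{align*}
\Theta_p(c)-\Theta_p(a+b)&=\E H\big(c_{V(p)}\mid(a+b)_{V(p)}\big)\le\int_0^p\sum_v\E H(c_v\mid a_v+b_v,c_A)\dif q\\
&\le2\int_0^p\sum_v\sqrt{g_v(q)}\dif q\le2\sqrt{p\,\#V\cdot I(a;b)}.
\end{align*}
Finally, $\Theta_p(a)+\Theta_p(b)-\Theta_p(c)=\E I(a_{V(p)};b_{V(p)})\le I(a;b)$. Add the last two estimates.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
We may assume that $\diam X\le1$. By Condition II, $\mu$ has no atoms and almost no point is periodic. Hence almost every $x$ satisfies $\mu_n(x)>0$ for all $n\ge1$.

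Suppose that $\liminf\mu_n(x)/M_n>0$ on a set of positive measure. After multiplying $\{M_n\}$ by a small constant, we find a Borel set $G_0$ of positive measure such that
\begin{equation}\label{eq:bad}
\mu_n(x)>M_n\quad\text{for all $x\in G_0$ and all $n\ge1$}.
\end{equation}
We may also assume that the non-increasing function $\omega(n):=nM_n$ is at most $1$. We will show that the sums in \eqref{eq:div} are bounded. Fix a number $h$ with $0<h<h_\mu(T)$.

Put $\Lambda_n(x)=\prod_{t<n}\Lambda(T^tx)$. Condition III and induction give, whenever $\Lambda_n(x)$ is finite,
\begin{equation}\label{eq:lip}
\Lambda_n(x)^{-1}d(x,y)\le d(T^nx,T^ny)\le\Lambda_n(x)d(x,y)\quad\text{if }d(x,y)\le\Lambda_n(x)^{-1}.
\end{equation}

\subsection{Partitions adapted to the measure}
There are finite Borel partitions $\pc_0=\{X\},\pc_1,\dots$, each refining the previous one, and a constant $\kappa\ge1$, such that the atoms of $\pc_k$ have diameter at most $2^{-k}$ and, for all integers $\ell\ge1$,
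\begin{equation}\label{eq:cubes}
\text{a set of diameter at most $2^{\ell-k}$ meets at most $e^{\kappa\ell}$ atoms of $\pc_k$.}
\end{equation}
Indeed, by Condition I and Assouad's theorem \cite{Ass83} there is a map $\phi$ from $X$ to a Euclidean space with $d(x,y)^{1/2}\le|\phi(x)-\phi(y)|_\infty\ll d(x,y)^{1/2}$. For $k\ge1$, take the preimages of the dyadic cubes of side $2^{-\lceil k/2\rceil}$.

Let $P_k(x)$ be the atom of $\pc_k$ containing $x$. For $P\in\pc_k$ put $P^*=\{y:d(y,P)\le2^{-k}\}$. By \eqref{eq:cubes}, each point lies in at most $e^{2\kappa}$ of these sets, so
\begin{equation}\label{eq:star}
\sum_{P\in\pc_k}\mu(P^*)\le e^{2\kappa}.
\end{equation}
The numbers $\mu(P_k(x)^*)$ decrease from $1$ to $0$. For $j\ge1$ define
\[k_j(x):=\min\{k:\mu(P_k(x)^*)\le2^{-j}\}\quad\text{and}\quad Q_j(x):=P_{k_j(x)}(x).\]
The function $k_j$ is constant on $Q_j(x)$, so the sets $Q_j(x)$ form a partition of $X$. These partitions become finer as $j$ grows, and $\diam Q_j(x)\to0$ for $x\in\supp\mu$. Moreover, $\mu(Q_j(x))\le2^{-j}$ and
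\begin{equation}\label{eq:ball}
y\in Q_j(x)\quad\Longrightarrow\quad\mu\big(\overline B(x,d(x,y))\big)\le2^{-j}.
\end{equation}

\begin{lem}\label{l:dim}
For $\mu$-almost every $x$ we have $\sup_jk_j(x)/j<\infty$.
\end{lem}
\begin{proof}
Choose $L\in\N$ with $Lh>\kappa+1$. The measure $\mu$ has finitely many ergodic components for $T^L$, each of entropy $Lh_\mu(T)$. Fix $i$ so large that the $T^L$-entropy of $\pc_i$ exceeds $\kappa+1$ on each of them. By the Birkhoff and Shannon--McMillan--Breiman theorems, there is $\lambda>0$ such that almost all of $X$ is covered by countably many sets $F$ with the following property. For all $n\ge n_0(F)$ and $x\in F$, we have $\Lambda_{Ln}(x)\le2^{\lambda n}$, and the atom of $\bigvee_{t<n}T^{-Lt}\pc_i$ containing $x$ has measure at most $e^{-(\kappa+1)n}$.

Let $x\in F$, let $k$ be large, and put $n=\lfloor(k-i)/\lambda\rfloor$. By \eqref{eq:lip}, the sets $T^{Lt}P_k(x)$ with $t<n$ have diameter at most $2^{1-i}$. So $P_k(x)$ meets at most $e^{\kappa n}$ atoms of $\bigvee_{t<n}T^{-Lt}\pc_i$, whence $\mu(P_k(x)\cap F)\le e^{-n}$.

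By \eqref{eq:star}, the points $x\in F$ with $\mu(P_k(x)\cap F)\le k^{-2}\mu(P_k(x)^*)$ form a set of measure at most $e^{2\kappa}k^{-2}$. By the Borel--Cantelli lemma, almost every $x\in F$ therefore satisfies $\mu(P_k(x)^*)\le k^2e^{-n}$ for all large $k$. This bound is exponentially small in $k$, and the lemma follows.
\end{proof}

Now fix a Borel set $G\subset G_0\cap\supp\mu$ and a constant $\kappa_1$ such that
\begin{equation}\label{eq:G}
0<\mu(G)\le\frac h{16\kappa}\quad\text{and}\quad k_j(x)\le\kappa_1j\quad\text{for all $x\in G$, $j\ge1$}.
\end{equation}
After discarding a null set, every point of $G$ returns to $G$, and $\Lambda$ is finite along its orbit. Let
\[V_j:=\{Q_j(x)\cap G:x\in G\}\quad\text{and}\quad K_j:=\#V_j.\]

\begin{lem}\label{l:count}
There is a constant $C_1$ such that $\sum_{j\le J}2^{-j}K_j\le C_1J$ for all $J\ge1$. In particular, $K_j\le C_1j2^j$.
\end{lem}
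\begin{proof}
For $j\le J$, each element of $V_j$ comes from an atom $P\in\pc_k$ with $1\le k\le\kappa_1J$ whose parent $\hat P\in\pc_{k-1}$ satisfies $\mu(\hat P^*)>2^{-j}$. For given $k$ and $P$, the sum of $2^{-j}$ over all such $j$ is at most $2\mu(\hat P^*)$. Each parent has at most $e^\kappa$ children. By \eqref{eq:star}, the total is at most $2e^{3\kappa}\kappa_1J$.
\end{proof}

\subsection{Entropy of the sequence of visited cells}
For $x\in G$, let $\tau(x)$ be the first return time to $G$ and put $x'=T^{\tau(x)}x$. Define random variables on $(X,\mu)$ by
\[Z^j(x):=Q_j(x)\cap G\in V_j\quad\text{and}\quad Y^j(x):=\big(\tau(x),Z^j(x')\big)\qquad(x\in G).\]
These variables, and all others that we define only on $G$, take the value $*$ outside $G$. Note that $Z^j$ is a function of $Z^{j+1}$. Write $Z^j_t=Z^j\circ T^t$ and $Z^j_{[s,t)}=(Z^j_s,\dots,Z^j_{t-1})$.

\begin{lem}\label{l:entropy}
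For all large $j$ and all $n\ge1$, we have $H(Z^j_{[0,n)})\ge hn$.
\end{lem}
\begin{proof}
Let $h_j=\inf_nH(Z^j_{[0,n)})/n$ be the entropy of the process $(Z^j_t)_t$. Take a finite partition $\mathcal A$ with $h_\mu(T,\mathcal A)>h$. For every $L$,
\[h_\mu(T,\mathcal A)=h_\mu(T,T^{-L}\mathcal A)\le h_j+H(T^{-L}\mathcal A\mid Z^j_{[0,L)}).\]
If $T^tx\in G$ for some $t<L$, then the values $Z^j_t(x)$, $j\ge1$, determine $T^tx$ and hence $T^Lx$. So, as $j\to\infty$, the last term tends to a limit not exceeding $\mu(\bigcap_{t<L}T^{-t}G^c)\log\#\mathcal A$. By ergodicity this is arbitrarily small for large $L$.
\end{proof}

The quantity
\[\beta_j(m):=H(Y^j\mid Z^{j+m})\qquad(m\ge0)\]
measures how well a finer cell predicts the next visit to $G$.

\begin{lem}\label{l:branch}
There are finite numbers $\delta(m)$, $m\ge0$, tending to $0$ as $m\to\infty$, such that
\[\limsup_{J\to\infty}\frac1J\sum_{j\le J}\beta_j(m)\le\kappa\mu(G)+\delta(m).\]
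\end{lem}
\begin{proof}
For $x\in G$ put
\[\ell(x)=\lceil\log_2\Lambda_{\tau(x)}(x)\rceil\ge1\quad\text{and}\quad\Psi(x)=\big(\tau(x),\ell(x),P_{\ell(x)}(x)\big).\]
By Kac's formula, $\tau$ and $\ell$ are integrable on $G$. Since $\#\pc_\ell\le e^{\kappa\ell}$, we have $H(\Psi)<\infty$. By the martingale theorem, $H(\Psi\mid Z^j)\to0$ as $j\to\infty$. If $x,y\in G$ and $\Psi(x)=\Psi(y)$, then \eqref{eq:lip} gives
\begin{equation}\label{eq:bilip}
2^{-\ell}d(x,y)\le d(x',y')\le2^\ell d(x,y),\quad\text{where }\ell=\ell(x).
\end{equation}

Fix $j$ and $m$. For $x\in G$, write $k=k_{j+m}(x)$, $k'=k_j(x')$ and $\ell=\ell(x)$, and define
\[E(x)=P_{\max(k-\ell,0)}(x'),\qquad U(x)=\big(\Psi(x),Z^j(x'),P_{k'+\ell}(x)\big).\]
Given $\Psi$ and $Z^{j+m}$, the point $x'$ ranges over a set of diameter at most $2^{\ell-k}$, by \eqref{eq:bilip}. Thus $E$ takes at most $e^\kappa$ values. With $W=(\Psi,Z^{j+m},E)$ we obtain
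\begin{equation}\label{eq:beta}
\beta_j(m)\le H(\Psi\mid Z^{j+m})+\kappa\mu(G)+H(Y^j\mid W).
\end{equation}
Similarly, given $\Psi$ and $Z^j(x')$, the point $x$ ranges over a set of diameter at most $2^{\ell-k'}$. So on a level set $\Omega\subset G$ of $\Psi$, with $\ell=\ell_\Omega$, the variable $U$ takes at most $K_je^{2\kappa\ell_\Omega}$ values. Writing $[U]_x$ for the level set of $U$ through $x$, we deduce that
\begin{equation}\label{eq:U}
\int_\Omega\frac{\dif\mu(x)}{\mu([U]_x)}\le K_je^{2\kappa\ell_\Omega}.
\end{equation}

Now $H(Y^j\mid W)$ is the integral over $G$ of $\log\big(\mu([W]_x)/\mu([W,Y^j]_x)\big)$. There are two cases.

If $k'\le k-\ell$, then $E(x)\subset Q_j(x')$. So $Y^j$ is constant on $[W]_x$, and the integrand vanishes.

If $k'>k-\ell$, then $P_{k'+\ell}(x)\subset Q_{j+m}(x)$ and $Q_j(x')\subset E(x)$. Hence $[U]_x\subset[W,Y^j]_x$. Also $\mu([W]_x)\le\mu(Q_{j+m}(x))\le2^{-j-m}$.

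In both cases the integrand is at most $\log\big(1+2^{-j-m}/\mu([U]_x)\big)$. Apply Jensen's inequality to the average over $x\in\Omega$ and $j\le J$, and then use \eqref{eq:U} and Lemma \ref{l:count}. This gives
\[\frac1J\sum_{j\le J}H(Y^j\mid W)\le\sum_\Omega\mu(\Omega)\log\Big(1+\frac{C_12^{-m}e^{2\kappa\ell_\Omega}}{\mu(\Omega)}\Big)=:\delta(m).\]
The series converges because $H(\Psi)<\infty$ and $\ell$ is integrable. By dominated convergence, $\delta(m)\to0$. The lemma now follows from \eqref{eq:beta}.
\end{proof}

\begin{lem}\label{l:coding}
For all $j,n\ge1$, $m\ge0$, and every random variable $W$ with finitely many values,
\[H(Z^j_{[0,n)})\le H(W)+\log(nK_j+1)+n\beta_j(m)+\sum_{t<n}H(Z^{j+m}_t\mid Z^j_t,W).\]
\end{lem}
\begin{proof}
Let $\Xi$ record the first $t\in[0,n)$ with $T^tx\in G$ together with $Z^j_t$, or the absence of such a $t$. It takes at most $nK_j+1$ values. Put $Y_t=Y^j\circ T^t$. For $t<n$, the variable $Z^j_t$ is a function of $\Xi,Y_0,\dots,Y_{t-1}$. By the chain rule,
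\[H(Z^j_{[0,n)})\le H(W)+H(\Xi)+\sum_{t<n}H(Y_t\mid Z^j_t,W).\]
Each term of the sum is at most $H(Z^{j+m}_t\mid Z^j_t,W)+H(Y_t\mid Z^{j+m}_t)$, and the last entropy equals $\beta_j(m)$.
\end{proof}

We measure the information shared by two consecutive pieces of an orbit by
\[\iota_j(n):=\frac1nI(Z^j_{[0,n)};Z^j_{[n,2n)}).\]
This quantity is non-decreasing in $j$.

\begin{lem}\label{l:budget}
There is a constant $C_2$ such that, for every large integer $S$, some $j^*\in[S,2S]$ satisfies
\[\sum_{i:\,2^i\ge S}\iota_{j^*}(2^i)\le C_2.\]
\end{lem}
\begin{proof}
By Lemma \ref{l:branch} with $m=0$, there is $j^*\in[S,2S]$ with $\beta_{j^*}(0)\ll1$. Put $F(n)=H(Z^{j^*}_{[0,n)})/n$. Lemma \ref{l:count}, and Lemma \ref{l:coding} with $m=0$ and constant $W$, give $F(n)\ll1$ for $n\ge S$. Since $\iota_{j^*}(n)=2F(n)-2F(2n)$, the sum telescopes.
\end{proof}

\subsection{The cost of avoiding close returns}
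Suppose that
\begin{equation}\label{eq:window}
n\le2^j\omega(2^j).
\end{equation}
For $1\le t\le n$ we then have $M_t=\omega(t)/t\ge2^{-j}$. By \eqref{eq:bad} and \eqref{eq:ball}, no $x\in G$ has $T^tx\in Q_j(x)$ for such a $t$. Thus \emph{each $v\in V_j$ occurs at most once in the word $Z^j_{[0,n)}$}.

For any $j$ and $n$, let $a^{j,n}\in\{0,1\}^{V_j}$ be the indicator of the set of cells occurring in $Z^j_{[0,n)}$. For a parameter $p\in(0,1)$, to be chosen below, put
\[\theta(j,n):=\frac1n\Theta_p(a^{j,n}).\]
We will see that $\theta$ grows when the cells are refined, while it can decrease under a doubling of time only if information is shared.

\begin{lem}\label{l:up}
If $j$ is large and \eqref{eq:window} holds, then for every $m\ge1$,
\[\theta(j+m,n)-\theta(j,n)\ge p\Big(h-\beta_j(m)-\theta(j+m,n)-\frac{\log(nK_j+1)}n\Big).\]
\end{lem}
\begin{proof}
Use Lemma \ref{l:refine} with $V=V_j$, $V'=V_{j+m}$, $a=a^{j,n}$ and $a'=a^{j+m,n}$, where $\pi$ sends a cell to the cell containing it. Freeze the set $V(p)$ and put $W=\xi_{V(p)}$.

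Let $\sigma_v$ be the unique $t<n$ with $Z^j_t=v$, and let $\sigma_v=*$ if there is none. Then $a_v$ is a function of $\sigma_v$. On the event $\{\sigma_v=t\}=\{Z^j_t=v\}$, the variables $\xi_v$ and $Z^{j+m}_t$ determine each other. On $\{\sigma_v=*\}$, the variable $\xi_v$ is constant. Therefore
\[\sum_vH(\xi_v\mid a_v,W)\ge\sum_vH(\xi_v\mid\sigma_v,W)=\sum_{t<n}H(Z^{j+m}_t\mid Z^j_t,W).\]
By Lemmas \ref{l:entropy} and \ref{l:coding}, the right side is at least
\[hn-H(W)-\log(nK_j+1)-n\beta_j(m).\]
Now average over $V(p)$. Since $\E H(W)=\Theta_p(\xi)\le\Theta_p(a')=n\theta(j+m,n)$, Lemma \ref{l:refine} gives the claim.
\end{proof}

\begin{lem}\label{l:down}
If $2n\le2^j\omega(2^j)$, then
\[\theta(j,n)-\theta(j,2n)\le\frac{\iota_j(n)}2+\sqrt{\frac{pK_j\,\iota_j(n)}n}.\]
\end{lem}
\begin{proof}
Put $a=a^{j,n}$ and $b=a^{j,n}\circ T^n$. No cell occurs twice in $Z^j_{[0,2n)}$, so $a_vb_v=0$ for all $v$ and $a+b=a^{j,2n}$. Moreover, $\Theta_p(a)=\Theta_p(b)$ by invariance, and $I(a;b)\le n\iota_j(n)$. Apply Lemma \ref{l:disjoint} and divide by $2n$.
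\end{proof}

By \eqref{eq:G} and Lemma \ref{l:branch}, we can now fix $m\ge1$ such that
\begin{equation}\label{eq:m}
\sum_{j<2J}\beta_j(m)\le hJ/4\quad\text{for all large $J$}.
\end{equation}
Implied constants may depend on $m$ from here on. Let $\varepsilon_J\le1$ be the largest integer power of $2$ not exceeding $\omega(2^{3J})$.

\begin{lem}\label{l:cost}
If $J$ is large, $\varepsilon_J\ge J^{-2}$ and $j^*\ge3J$, then
\[\Sigma:=\sum_{J/2\le i\le3J}\iota_{j^*}(2^i)\gg\frac{J\varepsilon_J}{\log J}.\]
\end{lem}
\begin{proof}
Take $p=h/(16\log J)$. For $J\le j\le3J$ put $n_j=\varepsilon_J2^j$. These numbers are powers of $2$ in $[2^{J/2},2^{3J}]$, and they satisfy \eqref{eq:window}. If $n\ge2^{-m}n_j$, then $K_j/n\le3C_12^mJ^3$ by Lemma \ref{l:count}. Hence Lemma \ref{l:area} gives, for large $J$,
\begin{equation}\label{eq:small}
0\le\theta(j,n)\le4p\log J=h/4\qquad(J\le j\le3J,\ n\ge2^{-m}n_j).
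\end{equation}
Also $\log(n_jK_j+1)/n_j\le h/4$.

Let $J\le j<2J$. Pass from $(j,n_j)$ to $(j+m,n_j)$ by Lemma \ref{l:up}, and from there to $(j+m,n_{j+m})$ by $m$ applications of Lemma \ref{l:down}. Since $\iota_{j+m}\le\iota_{j^*}$, we obtain
\begin{multline*}
\theta(j+m,n_{j+m})-\theta(j,n_j)\\
\ge p\Big(\frac h2-\beta_j(m)\Big)-\sum_{s=0}^{m-1}\bigg(\frac{\iota_{j^*}(2^sn_j)}2+\sqrt{\frac{pK_{j+m}\,\iota_{j^*}(2^sn_j)}{n_j}}\bigg).
\end{multline*}
Sum this over $J\le j<2J$. The left side telescopes, and by \eqref{eq:small} its sum is at most $mh/4$. By \eqref{eq:m}, the first terms on the right add up to at least $phJ/4$. Each power of $2$ occurs at most $m$ times as $2^sn_j$, and Lemma \ref{l:count} gives $\sum_jK_{j+m}/n_j\ll J/\varepsilon_J$. So the Cauchy--Schwarz inequality yields
\[pJ\ll1+\Sigma+\sqrt{pJ\,\Sigma/\varepsilon_J}.\]
As $pJ\to\infty$ and $\varepsilon_J\le1$, this forces $\Sigma\gg pJ\varepsilon_J$.
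\end{proof}

\subsection{Completing the proof of Theorem \ref{t:main}}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $S$ be a large integer and take $j^*$ from Lemma \ref{l:budget}. Let $J$ run over the powers of $2$ in $[2\log_2S,S/3]$. For these $J$ we have $j^*\ge3J$ and $2^{J/2}\ge S$, and each $i$ lies in at most three of the intervals $[J/2,3J]$. Lemmas \ref{l:budget} and \ref{l:cost} therefore give
\[\sum_J\frac{J\varepsilon_J}{\log J}\ll1,\]
since the terms with $\varepsilon_J<J^{-2}$ have a bounded sum in any case. As $\omega$ is non-increasing,
\[\sum_{2^{3J}\le n<2^{6J}}\frac{M_n}{\log\log n}\ll\frac{J\varepsilon_J}{\log J}.\]
These ranges of $n$ cover $[S^{12},2^S]$. Hence $\sum_{S^{12}\le n\le2^S}M_n/\log\log n\ll1$, uniformly in $S$.

For large $N$, the interval $[\log N,N]$ is covered by the two intervals $[S^{12},2^S]$ with $S=\lfloor(\log N)^{1/12}\rfloor$ and $S=\lceil\log_2N\rceil$. So the sums in \eqref{eq:div} are bounded, which is the desired contradiction.

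Finally, for $M_n=1/(n\log(n+1))$ the sum in \eqref{eq:div} is asymptotic to $\log\log\log N$. This gives \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Let $x\in\supp\mu$ be typical, and let $n$ run through a sequence along which $n\log n\cdot\mu_n(x)\to0$. Then $d(T^nx,x)\to0$.

In case (1), we have $\mu_n(x)\ge c(x)d(T^nx,x)^\alpha$ with $c(x)>0$, and the claim follows. In dimension $D$, the density hypothesis holds with $\alpha=D$ by the Besicovitch differentiation theorem.

In case (2), let $k$ be the length of the common prefix of $x$ and $T^nx$. Then $k\to\infty$, $\mu_n(x)=\mu([x]_k)$ and $R_k(x)\le n$. Hence $R_k(x)\log R_k(x)\cdot\mu([x]_k)\to0$. It remains to use $\log R_k(x)\sim kh_\mu(T)$ from \cite{OW93}.
\end{proof}

\section{Proof of Theorem \ref{t:smooth}}
By Ruelle's inequality, $\mu$ has a positive Lyapunov exponent. Let $u\ge1$ be the dimension of the unstable spaces $E^u(z)$. Write $d^u$, $B^u$ and $\vol^u$ for the intrinsic distance, open balls and volume on the unstable manifolds $W^u(z)$. An absolutely continuous invariant measure has absolutely continuous conditional measures on these manifolds \cite{BP07,LY85}.

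We use the following standard facts of Pesin theory, which allow zero exponents (see \cite{BP07,LY85}). There are compact sets $\Gamma$ of measure arbitrarily close to $1$, each with constants $C_0\ge1$ and $\lambda,\gamma,\rho_0>0$, such that for all $z\in\Gamma$:
\begin{itemize}
\item[(P1)] $W^u(z)$ contains the image under $\exp_z$ of the graph of a map from the $2\rho_0$-ball in $E^u(z)$ to $E^u(z)^\perp$. This map has $C^{1+\gamma}$-norm at most $C_0$, and it vanishes at the origin together with its derivative.
\item[(P2)] For $y,w\in B^u(z,\rho_0)$ and $n\ge0$, we have $d^u(T^{-n}y,T^{-n}w)\le C_0e^{-\lambda n}d^u(y,w)$, and the Jacobians of $T^{-n}|_{W^u(z)}$ at $y$ and $w$ have ratio at most $C_0$.
\item[(P3)] The map $z\mapsto E^u(z)$ is $\gamma$-H\"older continuous on $\Gamma$.
\end{itemize}

We also need the known fact that, for almost every $x$, there are $c,A>0$ with
\begin{equation}\label{eq:short}
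d(T^nx,x)\ge c|n|^{-A}\quad\text{for all integers }n\ne0;
\end{equation}
see \cite{Sau06}. To recall the reason, take a finite partition of positive entropy such that the $\varepsilon$-neighbourhood of its boundary has measure $O(\varepsilon)$. By the Borel--Cantelli lemma and the Lipschitz property, the cylinder of length $k$ around a typical $x$ contains $B(x,e^{-Ck})$ for large $k$. By \cite{OW93}, the return time to this cylinder is exponentially large in $k$. The same argument applies to $T^{-1}$.

Suppose that $\mu(\rc(\{r_n\}))<1$. Multiply $\{r_n\}$ by a small constant. We then find a set $\Gamma$ as above and a compact set $G\subset\Gamma$ of positive measure, lying in one coordinate chart, on which \eqref{eq:short} holds with uniform constants and $d(T^nx,x)\ge r_n$ for all $n\ge1$. Put
\[N_i=\min\big(2^{iD},\#\{n:r_n\ge2^{-i}\}\big),\qquad\varepsilon_i=2^{-iD}N_i,\qquad\rho_i=i^32^{-i}.\]
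Since $\{r_n\}$ is non-increasing,
\begin{equation}\label{eq:noreturn}
d(T^nx,x)\ge2^{-i}\quad\text{for $x\in G$ and $1\le n\le N_i$}.
\end{equation}
The divergence of $\sum r_n^D$ gives $\sum\varepsilon_i=\infty$. Fix a sufficiently large $i_0$ and let $\mathcal I=\{i\ge i_0:\varepsilon_i\ge i^{-2}\}$. Then $\sum_{i\in\mathcal I}\varepsilon_i=\infty$ as well.

\subsection{Returns along unstable directions}
For $i\in\mathcal I$, cut the chart into cubes of side $\eta\rho_i$, where $\eta>0$ is a small constant. In each cube meeting $G$, choose $z_0\in G$, and cut the cube into tubes parallel to $E^u(z_0)$ whose cross-sections are cubes of side $\eta2^{-i}$. This partitions $G$ into
\[L_i\ll\rho_i^{-D}(2^i\rho_i)^{D-u}=2^{iD}i^{-3u}\]
Borel pieces. Let $x$ and $z$ lie in the same piece. By (P1) and (P3), some point of $W^u(z)$ at intrinsic distance $O(\eta\rho_i)$ from $z$ lies within $O(\eta2^{-i}+\rho_i^{1+\gamma})$ of $x$. Thus, for small $\eta$ and large $i_0$,
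\begin{equation}\label{eq:tube}
B^u(z,\rho_i)\cap B(x,2^{-i}/8)\ne\emptyset.
\end{equation}
For $1\le n\le N_i$, let $A_{n,i}$ be the set of $x\in G$ such that $T^nx$ lies in the same piece as $x$. Put
\[S_i(x)=\#\{1\le n\le N_i:x\in A_{n,i}\}\quad\text{and}\quad\Phi(x)=\sum_{i\in\mathcal I}i^{-3u}S_i(x).\]

\begin{lem}\label{l:pigeon}
We have $\Phi=\infty$ on a subset of $G$ of positive measure.
\end{lem}
\begin{proof}
Let $q\in\N$. Along an orbit segment of length $N_i$, every visit to a given piece, except the last $q$ visits, is at a point where $S_i\ge q$. So the segment contains at most $qL_i$ points of $G\cap\{S_i<q\}$. Integrating gives $\mu(G\cap\{S_i<q\})\le qL_i/N_i$.

Take $q=\lfloor\mu(G)N_i/(2L_i)\rfloor$. Since $N_i/L_i\gg\varepsilon_ii^{3u}\ge i$, we get $i^{-3u}S_i\gg\varepsilon_i$ on a subset of $G$ of measure at least $\mu(G)/2$. Hence $\int_{G'}\Phi\dif\mu=\infty$ for every $G'\subset G$ with $\mu(G')\ge\frac34\mu(G)$. If $\Phi$ were finite almost everywhere on $G$, it would be bounded on some such $G'$.
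\end{proof}

\subsection{Completing the proof of Theorem \ref{t:smooth}}
We use a porosity argument: each return counted by $\Phi$ produces a hole in $G$, and the holes produced at different times are disjoint.

\begin{lem}\label{l:holes}
Let $x_0\in G$ and $\Delta=B^u(x_0,\rho_0/2)$. Then $\int_{G\cap\Delta}\Phi\dif\vol^u<\infty$.
\end{lem}
\begin{proof}
Let $i(n)$ be the least $i\in\mathcal I$ with $N_i\ge n$, and put $s_n=2^{-i(n)}$. The sequence $\{s_n\}$ is non-increasing.

Let $i\in\mathcal I$, $n\le N_i$ and $x\in A_{n,i}\cap\Delta$. By \eqref{eq:noreturn} and \eqref{eq:tube}, we have $s_n\le d(T^nx,x)\le2\rho_i$. Together with \eqref{eq:short} and $i\ge i(n)$, this gives
\begin{equation}\label{eq:sizes}
2^{-i}\le s_n\le2\rho_i,\qquad\rho_i\le i^3s_n,\qquad n\ge2^{i/(2A)}.
\end{equation}
Choose $w\in B^u(T^nx,\rho_i)\cap B(x,2^{-i}/8)$, and call $T^{-n}B^u(w,s_n/8)$ the \emph{hole} of $(x,n,i)$. Its image under $T^n$ lies in $B^u(T^nx,2\rho_i)$. By (P2) and \eqref{eq:sizes}, every $y$ in the hole satisfies
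\begin{equation}\label{eq:hole}
d^u(y,x)\le2C_0e^{-\lambda n}\rho_i\le s_n/8,\quad\text{and hence}\quad d(T^ny,y)\le3s_n/8.
\end{equation}
Let $O_n$ be the union of all holes with time $n$. It is an open subset of $B^u(x_0,\rho_0)$.

Fix $n$ and $i$. Choose a maximal family of points $x_l\in A_{n,i}\cap\Delta$ whose images $T^nx_l$ are at mutual $d^u$-distance at least $4\rho_i$. The sets $T^{-n}B^u(T^nx_l,4\rho_i)$ cover $A_{n,i}\cap\Delta$, and the holes of the $(x_l,n,i)$ are disjoint. By (P1) and (P2),
\[\vol^u(A_{n,i}\cap\Delta)\ll(\rho_i/s_n)^u\vol^u(O_n)=i^{3u}2^{-u(i-i(n))}\vol^u(O_n).\]
Multiplying by $i^{-3u}$ and summing over $i\ge i(n)$ and over $n$, we find
\[\int_{G\cap\Delta}\Phi\dif\vol^u\ll\sum_n\vol^u(O_n).\]

It remains to show that the sets $O_n$ are pairwise disjoint. Suppose that $n<n'$, and that $y\in O_n$ lies in the hole of $(x,n',i)$. By \eqref{eq:hole}, we have $d(T^ny,y)\le3s_n/8$ and $d(y,x)\le s_{n'}/8\le s_n/8$. Apply \eqref{eq:noreturn} to $x$, and (P2) at $z=T^{n'}x\in G$. This gives
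\[s_n\le d(T^nx,x)\le s_n/2+2C_0e^{-\lambda(n'-n)}\rho_i.\]
Thus $s_n\le4C_0e^{-\lambda(n'-n)}\rho_i$ and $d(T^nx,x)\le4C_0\rho_i$. Since $\rho_i\le i^3s_{n'}\le i^3s_n$, the first bound forces $n'-n\ll\log i$. The second bound and $d(z,x)\le2\rho_i$ give
\[d(T^{-(n'-n)}z,z)\le(4C_0+2)\,i^32^{-i}.\]
For large $i_0$ this contradicts \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
The intersection of $G$ with any unstable manifold is covered by countably many balls $\Delta$ as in Lemma \ref{l:holes}. So $\Phi$ is finite $\vol^u$-almost everywhere on this intersection. The conditional measures of $\mu$ are absolutely continuous, so $\Phi$ is finite $\mu$-almost everywhere on $G$. This contradicts Lemma \ref{l:pigeon}.
\end{proof}

\end{document}
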